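\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}

\title{An Elementary Proof of the Minimax Rate for Change-Point Detection in Dynamic Networks with Missing Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distribution of an evolving, partially observed network may change at some moment, and one wants to know how small a change can be noticed. Enikeeva and Klopp showed that in operator norm the answer is of order $\sqrt{\omega_n/T}$, where $T$ is the number of snapshots and $\omega_n$ bounds the expected observed degrees, and that the Matrix CUSUM test attains this rate. We give a short, self-contained proof. The random matrix theory behind the original argument is replaced by two applications of the Cauchy--Schwarz inequality and the fact that an edge has two endpoints. The upper bounds follow for the same tests, under weaker conditions. The lower bound follows with a corrected constant, and we prove that the correction is necessary.
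\end{abstract}

\section{Introduction}

Communication, transport and social networks are often recorded as sequences of graphs in which many pairs of nodes go unobserved. A first question about such data is whether the connection probabilities stayed the same during the whole period. \citet{EK} determined when this question can be answered. They consider $T$ independent graphs on $n$ nodes with expected observed degrees at most $\omega_n$, and measure a change by the operator norm of the jump, weighted according to its location. Their main result, made up of their Theorems 1--3, is that the detection boundary has order $\sqrt{\omega_n/T}$ and is attained by the Matrix CUSUM test, whether or not the location is known. We refer to the arXiv text of that paper throughout.

The hard part of this result is to bound the operator norm of the noise by a multiple of $\sqrt{\omega_n}$, with logarithms appearing only in an additive term. The purpose of this paper is to prove the result, including that bound, from first principles.

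\subsection{Contributions and relation to earlier work}

\citet{EK} truncate the entries of the noise and apply an inequality of \citet{BvH}. The proof of that inequality sorts closed walks by shape to compare the matrix with a smaller Gaussian one. It then uses Slepian's lemma, Gaussian concentration, symmetrization, and concentration for convex functions. \citet{LvHY} refine the comparison and obtain the optimal leading constant $2$ for bounded centered entries. \citet{BBK} reach the same constant through nonbacktracking walks and an Ihara--Bass formula, under an extra condition on the variances. Our noise bound is of the same type as these results. What we add is a short proof that applies directly to a weighted sum of snapshots.

We view the noise as a multiplication operator on vector-valued polynomials of low degree, and split it according to its effect on the degree. This idea is not ours. The closest work is that of \citet{Fock}, who use it with the canonical commutation relations to prove sharp inequalities for Gaussian series. For other independent sums they refer to universality theorems such as that of \citet{BrvH}, and announce an operator treatment. \citet{Heidary} analyzes sparse embeddings by a splitting into raising, preserving and lowering parts. Our observation is that for random graphs neither commutation relations nor a Gaussian comparison is needed. In the biased Fourier basis, the number of terms in each coefficient is a vertex degree in a small multigraph. The Cauchy--Schwarz inequality and the handshake identity then finish the proof.

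The statistical constructions are those of \citet{EK}: the tests, the dyadic grid (see also \citealp{LGS}), and the rank-one prior. The second moment method is classical \citep{IS}, and \citet{GGCL} used it for two samples of graphs. To bound the second moment, \citet{EK} cite an inequality for Rademacher chaos that \citet{CK} derive from logarithmic Sobolev inequalities. We use instead the standard Gaussian linearization of a square; compare the sub-Gaussian method of \citet{PWBM}.

In summary: 1) we prove both upper bounds of \citet{EK} with no external concentration inequality and no truncation; 2) we reduce the additive logarithm to its square root, so that the rate is optimal as soon as $\omega_n\gtrsim\log n+\log\log T$; 3) we prove the lower bound by one Gaussian integral. Our lower bound differs from the original statement by a factor $1/4$ and by the normalization $\omega_n\le n-1$. The original statement is false as written, even for sparse networks (Remark~\ref{rem:constant}). We do not treat the separate results of \citet{EK} on localization and on graphons.

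Section~\ref{sec:model} describes the model and Section~\ref{sec:detect} states the results. Appendices~\ref{app:upper}--\ref{app:noise} contain the entire proof of the main result. Appendix~\ref{app:constant} serves only to show that the original constant must be changed.

\subsection{Notation}

For a matrix $M$ we write $\|M\|$ for the operator norm and $\|M\|_{1,\infty}=\max_j\sum_i|M_{ij}|$. The entrywise product is $\odot$, the identity matrix is $I$, the all-ones vector is $\one_n$, and $e_1,\dots,e_n$ is the standard basis. The symbol $|\cdot|$ denotes the Euclidean norm of a vector or the size of a set. For random vectors, $\langle f,g\rangle=\E f^\top g$ and $\|f\|_2^2=\E|f|^2$. We put $q(x)=\sqrt{x(1-x)}$ and assume $n,T\ge2$.

\section{Dynamic networks with missing links}\label{sec:model}

At time $t\in\{1,\dots,T\}$, nodes $i<j$ are linked with probability $\Theta^t_{ij}$, and the pair is sampled with probability $\Pi_{ij}>0$. All these events are independent. We record $Y^t_{ij}=Y^t_{ji}=1$ if the link is present and sampled, and $0$ otherwise. There are no loops. Thus the variables $Y^t_{ij}$, $i<j$, $t\le T$, are independent Bernoulli variables, and
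\[
P^t:=\E Y^t=\Pi\odot\Theta^t
\]
is symmetric with zero diagonal. The only constraint on the parameters is the sparsity condition
\begin{equation}\label{eq:sparse}
\|P^t\|_{1,\infty}\le\omega_n,\qquad 1\le t\le T.
\end{equation}
All values $\omega_n\ge n-1$ define the same model, so no model is lost by assuming $\omega_n\le n-1$.

\section{The detection problem}\label{sec:detect}

Let $\Theta^t=\Theta^0$ for $t\le\tau$ and $\Theta^t=\Theta^0+\Delta\Theta$ for $t>\tau$, where $\tau$ lies in a given set $\cD_T$. In problem (P1) the location is known and $\cD_T=\{\tau\}$. In problem (P2), $\cD_T=\{1,\dots,T-1\}$. For a radius $\cR>0$ the hypotheses are
\[
\mathrm H_0:\ \Delta\Theta=0,\qquad\qquad
\mathrm H_1:\ q(\tau/T)\,\|\Pi\odot\Delta\Theta\|\ge\cR,\quad\tau\in\cD_T.
\]
The quantity $q(\tau/T)\|\Pi\odot\Delta\Theta\|$ is the \emph{energy} of the change.

\subsection{The Matrix CUSUM statistic}

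For $1\le t<T$ let
\begin{equation}\label{eq:cusum}
Z_T(t)=\sum_{s=1}^Tc_s(t)Y^s,\qquad
c_s(t)=\sqrt{\frac{t(T-t)}T}\left(\frac{\one_{\{s\le t\}}}t-\frac{\one_{\{s>t\}}}{T-t}\right).
\end{equation}
The weights satisfy $\sum_sc_s(t)^2=1$. Separating the mean from the noise gives
\[
Z_T(t)=-\mu(t)\,\Pi\odot\Delta\Theta+\xi(t),\qquad \xi(t)=\sum_sc_s(t)(Y^s-P^s),
\]
where
\[
\mu(t)=(T-\tau)\sqrt{\frac t{T(T-t)}}\quad(t\le\tau),\qquad
\mu(t)=\tau\sqrt{\frac{T-t}{Tt}}\quad(t\ge\tau).
\]
In particular $\mu(\tau)=\sqrt T\,q(\tau/T)$. Fix $\epsilon\in(0,1/2]$ and define
\begin{equation}\label{eq:h}
h(\delta)=2(1+\epsilon)\sqrt{\omega_n}+C_\epsilon\sqrt{\log(n/\delta)},\qquad
C_\epsilon=\frac{2(1+\epsilon)}{\sqrt{\log(1+\epsilon)}}.
\end{equation}
Lemma~\ref{lem:noise} in Appendix~\ref{app:noise} shows that, under either hypothesis,
\begin{equation}\label{eq:noise}
\P\{\|\xi(t)\|\ge h(\delta)\}\le\delta,\qquad 0<\delta<1.
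\end{equation}

\subsection{Minimax framework}

A test $\psi$ is a $\{0,1\}$-valued function of the data. Its type I error $\alpha(\psi)$ is the supremum of $\P\{\psi=1\}$ under $\mathrm H_0$. Its type II error $\beta(\psi,\cR)$ is the supremum of $\P\{\psi=0\}$ under $\mathrm H_1$, and is zero if $\mathrm H_1$ is empty. Both suprema run over all parameters, including $\Pi$, that satisfy \eqref{eq:sparse}.

\begin{definition}
For $\alpha,\beta\in(0,1)$, the minimax detection boundary is
\[
\cR^*_{n,\cD_T}=\inf\bigl\{\cR>0:\ \alpha(\psi)\le\alpha\text{ and }\beta(\psi,\cR)\le\beta\text{ for some test }\psi\bigr\}.
\]
In problem (P1) we denote it by $\cR^*_{n,\tau}$.
\end{definition}

\subsection{Detection at a given location}

\begin{theorem}\label{th:known}
Let $\alpha,\beta\in(0,1)$ and $H\ge h(\alpha)$. In problem (P1), the test $\psi=\one_{\{\|Z_T(\tau)\|>H\}}$ satisfies $\alpha(\psi)\le\alpha$, and $\beta(\psi,\cR)\le\beta$ whenever
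\[
\sqrt T\,\cR\ge H+h(\beta).
\]
In particular, both conclusions hold for
\[
H=2\sqrt2(1+\epsilon)\sqrt{\omega_n}+C_\epsilon\log\frac{2n}\alpha,\qquad
\cR\ge4\sqrt2(1+\epsilon)\sqrt{\frac{\omega_n}T}+\frac{4C_\epsilon}{\sqrt T}\log\frac n{\alpha\wedge\beta}.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:errors} with the grid $\{\tau\}$ and $\lambda=1$. For the special case, note that $\sqrt x\le x+1/4$ gives $\sqrt{\log(n/\delta)}\le\log(2n/\delta)\le2\log(n/\delta)$.
\end{proof}

The special case is Theorem 1 of \citet{EK}, with explicit values for its unspecified constants. For the lower bound, put
\[
\eta=\alpha+\beta,\qquad C_\eta=\log\bigl(1+4(1-\eta)^2\bigr),\qquad g(x)=-x-\log(1-x),
\]
and let $x_\eta\in[0,1)$ be the solution of $g(x_\eta)=2C_\eta$.

\begin{theorem}\label{th:lower}
Let $\alpha\in(0,1)$ and $\beta\in(0,1-\alpha]$.
\begin{itemize}
\item[(i)] If $\sqrt{2C_\eta}<\omega_n\le n-1$, then $\cR^*_{n,\tau}\ge\frac14(2C_\eta)^{1/4}\sqrt{\omega_n/T}$.
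\item[(ii)] If $\omega_n\to\infty$ and $\omega_n/n\to0$, then $\cR^*_{n,\tau}\ge(\sqrt{x_\eta}-o(1))\sqrt{\omega_n/T}$, uniformly in $\tau$ and $T$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. It perturbs an Erd\H os--R\'enyi model by a random sign pattern whose time profile is the CUSUM weight vector. Since that vector has unit length, $\tau$ and $T$ drop out of the calculation. The next statement, proved in Appendix~\ref{app:constant}, limits the constant that any lower bound can have.

\begin{proposition}\label{pr:one}
Fix $\alpha,\beta\in(0,1)$ and even integers $0<\tau<T$. If $\omega_n/\log n\to\infty$, then $\cR^*_{n,\tau}\le(1+o(1))\sqrt{\omega_n/T}$.
\end{proposition}

\begin{remark}\label{rem:constant}
Theorem 2 of \citet{EK} asserts (i) without the factor $1/4$ and without an upper limit on $\omega_n$. An upper limit is needed because $\cR^*_{n,\tau}$ is finite and constant for $\omega_n\ge n-1$. Moreover, $(2C_\eta)^{1/4}>1$ for $\eta\le0.59$, so Proposition~\ref{pr:one} contradicts the assertion also when $\log n\ll\omega_n\ll n$. For example, take $\alpha=\beta=0.05$ and fixed even $\tau,T$ in that regime. The asserted constant exceeds $1.30$, while the true one lies asymptotically between $0.98$ and $1$.

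The cause is that the Laplace transform bound of \citet{CK} is derived for a matrix of norm one, but is applied to $\one_n\one_n^\top-I$, which has norm $n-1$. The rate is unaffected. For $\eta\ge3/4$, the constant $\sqrt{x_\eta}$ in (ii) is at least the asserted one.
\end{remark}

\subsection{Detection at an unknown location}

Let $\cT=\{2^k,\ T-2^k:\ 0\le k\le\lfloor\log_2(T/2)\rfloor\}$ be the dyadic grid. It has at most $2\log_2T$ points.

\begin{theorem}\label{th:unknown}
Let $\alpha,\beta\in(0,1)$ and $H\ge h(\alpha/|\cT|)$. In problem (P2), the test $\psi=\one_{\{\max_{t\in\cT}\|Z_T(t)\|>H\}}$ satisfies $\alpha(\psi)\le\alpha$, and $\beta(\psi,\cR)\le\beta$ whenever
\[
\sqrt T\,\cR\ge\sqrt3\,\bigl(H+h(\beta)\bigr).
\]
In particular, both conclusions hold for
\begin{gather*}
H=2\sqrt2(1+\epsilon)\sqrt{\omega_n}+C_\epsilon\log\frac{4n\log_2T}\alpha,\\
\cR\ge4(1+\epsilon)\sqrt{\frac{6\omega_n}T}+\frac{2\sqrt3\,C_\epsilon}{\sqrt T}\log\frac{4n\log_2T}{\alpha\wedge\beta}.
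\end{gather*}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:grid}, Lemma~\ref{lem:errors} applies to $\cT$ with $\lambda=1/\sqrt3$. The special case again follows from $\sqrt{\log(n/\delta)}\le\log(2n/\delta)$.
\end{proof}

The special case is Theorem 3 of \citet{EK}. A test for (P2) is also a test for (P1), so Theorem~\ref{th:lower} holds for both problems. Choosing the smallest thresholds allowed above gives the minimax rate.

\begin{corollary}[Minimax separation rate]
Let $\alpha+\beta<1$ and $2\vee\log(n\log_2T)\le\omega_n\le n-1$. In both problems,
\[
\cR^*_{n,\cD_T}\asymp\sqrt{\omega_n/T},
\]
with constants depending only on $\alpha$ and $\beta$, and the Matrix CUSUM test attains this rate.
\end{corollary}

\begin{remark}
The lower bound also holds for any fixed $\Pi$ with all $\Pi_{ij}\ge\omega_n/(n-1)$. This covers uniform sampling at rate $p_n$ from networks with $\|\Theta^t\|_{1,\infty}\le\kappa_n\le n-1$. There $\omega_n=p_n\kappa_n$, and the rate for $q(\tau/T)\|\Delta\Theta\|$ is $p_n^{-1}\sqrt{\omega_n/T}$.
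\end{remark}

\appendix

\section{Upper bounds}\label{app:upper}

The two lemmas below reduce Theorems~\ref{th:known} and~\ref{th:unknown} to \eqref{eq:noise}. This reduction is the one used by \citet{EK}.

\begin{lemma}\label{lem:errors}
Let $\mathcal G\subset\{1,\dots,T-1\}$ and $\lambda>0$ be such that for each $\tau\in\cD_T$ some $t\in\mathcal G$ has $\mu(t)\ge\lambda\mu(\tau)$. Let $\psi=\one_{\{\max_{t\in\mathcal G}\|Z_T(t)\|>H\}}$ with $H\ge h(\alpha/|\mathcal G|)$. Then $\alpha(\psi)\le\alpha$, and $\beta(\psi,\cR)\le\beta$ whenever $\lambda\sqrt T\,\cR\ge H+h(\beta)$.
\end{lemma}

\begin{proof}
Under $\mathrm H_0$ we have $Z_T(t)=\xi(t)$, so \eqref{eq:noise} and a union bound give the first claim. Under $\mathrm H_1$, choose $t$ as in the hypothesis. Then $\|\E Z_T(t)\|\ge\lambda\sqrt T\,\cR\ge H+h(\beta)$. Hence $\psi=0$ forces $\|\xi(t)\|\ge h(\beta)$, which has probability at most $\beta$.
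\end{proof}

\begin{lemma}\label{lem:grid}
For each $1\le\tau<T$ some $t\in\cT$ has $\mu(t)\ge\mu(\tau)/\sqrt3$.
\end{lemma}

\begin{proof}
Reversing time if necessary, assume $\tau\le T/2$. The power of two $t\in(\tau/2,\tau]$ lies in $\cT$, and
\[
\frac{\mu(t)^2}{\mu(\tau)^2}=\frac{t(T-\tau)}{\tau(T-t)}\ge\frac{T-\tau}{2T-\tau}\ge\frac13.\qedhere
\]
\end{proof}

\section{Lower bound}\label{app:lower}

\begin{lemma}\label{lem:lower}
Let $\eta<1$, $0<r\le d$ and $d+r\le\omega_n\le n-1$. If
\[
x:=\frac{nr^2}{d(n-1-d)}\le x_\eta,
\]
then $\cR^*_{n,\tau}\ge r/\sqrt T$.
\end{lemma}

\begin{proof}
\emph{Step 1. The prior.} Let $c_s=c_s(\tau)$ and $\rho=d/(n-1)$. Under the null law $\P_0$, all $Y^s_{ij}$ with $i<j$ have mean $\rho$. For $\zeta\in\{-1,1\}^n$, define the law $\P_\zeta$ by
\[
P^s_{ij}=\frac{d+c_sr\,\zeta_i\zeta_j}{n-1},\qquad i\ne j.
\]
All these means lie in $[0,\omega_n/(n-1)]$. They therefore satisfy \eqref{eq:sparse}, and they are realized with $\Pi=\one_n\one_n^\top$, or with any $\Pi$ whose entries are at least $\omega_n/(n-1)$. Since $\|\zeta\zeta^\top-I\|=n-1$ and $c_1-c_T=1/(\sqrt T\,q(\tau/T))$, the energy under $\P_\zeta$ is $r/\sqrt T$.

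\emph{Step 2. The second moment.} The likelihood ratio is
\[
L_\zeta=\frac{d\P_\zeta}{d\P_0}=\prod_{s}\prod_{i<j}\Bigl(1+\frac{(P^s_{ij}-\rho)(Y^s_{ij}-\rho)}{\rho(1-\rho)}\Bigr).
\]
Put $u=\zeta\odot\zeta'$. Independence, the inequality $1+y<e^y$ for $y\neq0$, and $\sum_sc_s^2=1$ give
\[
\E_0L_\zeta L_{\zeta'}=\prod_s\prod_{i<j}\Bigl(1+\frac xn\,c_s^2u_iu_j\Bigr)
<\exp\Bigl(\frac x{2n}\Bigl(\sum_iu_i\Bigr)^2-\frac x2\Bigr).
\]
Let $L=2^{-n}\sum_\zeta L_\zeta$ and let $G$ be standard normal. Write $e^{y^2/2}=\E e^{yG}$, average over the uniform sign vector $u$, and use $\cosh y\le e^{y^2/2}$:
\[
\E_0L^2<e^{-x/2}\,\E\cosh^n\bigl(G\sqrt{x/n}\bigr)\le e^{-x/2}\,\E e^{xG^2/2}=e^{g(x)/2}\le1+4(1-\eta)^2.
\]
A test $\psi$ of level $\alpha$ thus has average power
\[
\E_0L\psi\le\alpha+\tfrac12\E_0|L-1|\le\alpha+\tfrac12\sqrt{\E_0L^2-1}<1-\beta.
\]
So $\P_\zeta\{\psi=0\}>\beta$ for some $\zeta$, and $\beta(\psi,\cR)>\beta$ for every $\cR\le r/\sqrt T$.
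\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Both claims are trivial if $\eta=1$, so let $\eta<1$.

(i) Put $\gamma=\sqrt{2C_\eta}<1.8$, and take $d=\omega_n/2$ and $r=\sqrt{\gamma\omega_n}/4\le\omega_n/4$. Since $n-1-d\ge n/4$, we have $x\le\gamma/2<0.9$. The function $g(y)/y^2=\frac12+\frac y3+\cdots$ is increasing and is below $2$ at $y=0.9$. Hence $g(x)\le2x^2\le\gamma^2=g(x_\eta)$, and Lemma~\ref{lem:lower} applies.

(ii) Fix $0<y<x_\eta$ and take $r=\sqrt{y\omega_n}$, $d=\omega_n-r$. Then $x\to y$, so Lemma~\ref{lem:lower} applies for large $n$.
\end{proof}

\section{Concentration of the noise matrix}\label{app:noise}

\begin{lemma}\label{lem:noise}
Assume \eqref{eq:sparse}, let $\sum_sc_s^2=1$, and put $\xi=\sum_sc_s(Y^s-P^s)$. For every integer $k\ge0$,
\begin{equation}\label{eq:moment}
\E\|\xi\|^{2k+2}\le n\bigl(2\sqrt{\omega_n}+2\sqrt{2k}\bigr)^{2k+2}.
\end{equation}
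Consequently, $\P\{\|\xi\|\ge h(\delta)\}\le\delta$ for all $\delta\in(0,1)$.
\end{lemma}

\begin{proof}
Call $a=(s,\{i,j\})$ an \emph{edge} if $p_a:=P^s_{ij}\in(0,1)$, and write $a\sim ij$. The other indices contribute nothing to $\xi$. Put
\[
W_a=Y^s_{ij}-p_a,\quad \sigma_a=\sqrt{p_a(1-p_a)},\quad c_a=c_s,\quad b_a=c_a\sigma_a,\quad B_a=e_ie_j^\top+e_je_i^\top.
\]
Then $\xi=\sum_ac_aW_aB_a$. Since $\sigma_a^2\le p_a\wedge\frac14$, the variances $V_{ij}=\sum_{a\sim ij}b_a^2$ of its entries satisfy
\begin{equation}\label{eq:V}
V_{ij}\le\tfrac14,\qquad\sum_jV_{ij}\le\omega_n.
\end{equation}
A set $S$ of edges is a multigraph on $\{1,\dots,n\}$. Its degrees $d_j(S)$ obey the handshake identity
\begin{equation}\label{eq:hand}
\sum_jd_j(S)=2|S|.
\end{equation}

\emph{Step 1. Multiplication by $\xi$.} By independence, the products $\chi_S=\prod_{a\in S}(W_a/\sigma_a)$ are orthonormal. They form the biased Fourier basis \citep[Section~8.4]{OD}. Every $\mathbb R^n$-valued function of the data can be written as $f=\sum_Sf(S)\chi_S$ with $f(S)\in\mathbb R^n$, and $\|f\|_2^2=\sum_S|f(S)|^2$. We say that $f$ has degree at most $k$ if $f(S)=0$ for $|S|>k$.

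The identity $W_a^2=\sigma_a^2+(1-2p_a)W_a$ gives
\[
W_a\chi_S=
\begin{cases}
\sigma_a\chi_{S\cup a},&a\notin S,\\
\sigma_a\chi_{S\setminus a}+(1-2p_a)\chi_S,&a\in S.
\end{cases}
\]
Collecting the terms that add an edge, remove an edge, or keep $S$, we obtain $\xi f=Uf+U^*f+Nf$. Here $U^*$ is the adjoint of $U$, and
\[
(Uf)_j(S)=\sum_i\sum_{\substack{a\in S\\a\sim ij}}b_af_i(S\setminus a),\qquad
(Nf)_j(S)=\sum_i\sum_{\substack{a\in S\\a\sim ij}}c_a(1-2p_a)f_i(S).
\]
Each of these double sums has just $d_j(S)$ terms.

\emph{Step 2. Cauchy--Schwarz, twice.} Let $f$ have degree at most $k$. Apply the Cauchy--Schwarz inequality to the $d_j(S)$ terms, substitute $R=S\setminus a$, and use \eqref{eq:V} and \eqref{eq:hand}:
\begin{align}
\|Uf\|_2^2&\le\sum_{S,j}d_j(S)\sum_i\sum_{\substack{a\in S\\a\sim ij}}b_a^2f_i(S\setminus a)^2\notag\\
&\le\sum_{R,i}f_i(R)^2\sum_jV_{ij}\bigl(1+d_j(R)\bigr)\le\Bigl(\omega_n+\frac k2\Bigr)\|f\|_2^2.\label{eq:U}
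\end{align}
The same bound holds for $U^*f$, because $U^*f$ has degree at most $k$ and
\[
\|U^*f\|_2^2=\langle f,UU^*f\rangle\le\sqrt{\omega_n+k/2}\,\|f\|_2\|U^*f\|_2.
\]
For $N$, use $|1-2p_a|\le1$ and $\sum_{a\sim ij}c_a^2\le1$:
\begin{equation}\label{eq:N}
\|Nf\|_2^2\le\sum_{S,j}d_j(S)\sum_if_i(S)^2\le2k\|f\|_2^2.
\end{equation}
Adding the three norms yields
\begin{equation}\label{eq:step}
\|\xi f\|_2\le\bigl(2\sqrt{\omega_n}+2\sqrt{2k}\bigr)\|f\|_2.
\end{equation}

\emph{Step 3. Moments and tails.} By Step 1, $\xi^le_i$ has degree at most $l$. Apply \eqref{eq:step} to $f=\xi^le_i$ for $l=0,\dots,k$. Since $\|\xi\|^{2k+2}\le\sum_i|\xi^{k+1}e_i|^2$, this proves \eqref{eq:moment}.

Finally let $\ell=\log(n/\delta)/\log(1+\epsilon)$, so that $h(\delta)=2(1+\epsilon)(\sqrt{\omega_n}+\sqrt\ell)$. Choose $k$ with $2k\le\ell<2k+2$. Markov's inequality gives
\[
\P\{\|\xi\|\ge h(\delta)\}\le n(1+\epsilon)^{-2k-2}\le\delta.\qedhere
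\]
\end{proof}

This completes the proofs of Theorems~\ref{th:known}--\ref{th:unknown}.

\section{Auxiliary result: the constant in the lower bound}\label{app:constant}

This appendix proves Proposition~\ref{pr:one}, which is used only in Remark~\ref{rem:constant}. We need the scalar Bernstein inequality and Talagrand's inequality \citep[Corollary~4.10]{Ledoux}. The latter says that a convex $\kappa$-Lipschitz function $F$ of independent $[0,1]$-valued variables, with median $m$, satisfies $\P\{|F-m|\ge y\}\le4e^{-y^2/(4\kappa^2)}$.

Keep the notation of Appendix~\ref{app:noise}, write $\omega=\omega_n$, and put $\Phi(K)=\sum_ab_a^2B_aKB_a$. Then $D:=\Phi(I)$ is diagonal, with $D_{ii}=\sum_jV_{ij}$. If $K$ is symmetric with zero diagonal, then $\Phi(K)=V\odot K$, and \eqref{eq:V} gives
\begin{equation}\label{eq:Phi}
\|\Phi(K)\|\le\max_i\sum_jV_{ij}|K_{ij}|\le\tfrac12\sqrt\omega\,\|K\|.
\end{equation}
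The next lemma is a Bernoulli version of the commutation calculation of \citet{Fock}.

\begin{lemma}\label{lem:comm}
If $K$ is deterministic and symmetric and $f$ has degree at most $k$, then
\[
|\langle Uf,KUf\rangle-\langle f,\Phi(K)f\rangle|\le k\|K\|\,\|f\|_2^2.
\]
\end{lemma}

\begin{proof}
Expand both factors using $(Uf)(S)=\sum_{a\in S}b_aB_af(S\setminus a)$. Pairs of equal edges contribute $\langle f,\Phi(K)f\rangle-J$, and pairs of distinct edges contribute $J'-J$, where
\begin{align*}
J&=\sum_S\sum_{a\in S}b_a^2f(S)^\top B_aKB_af(S),\\
J'&=\sum_R\sum_{a,a'\notin R}b_ab_{a'}f(R\cup a')^\top B_aKB_{a'}f(R\cup a).
\end{align*}
Since $b_a^2\le\frac14$, we have $|J|\le\frac k4\|K\|\|f\|_2^2$. Next put $z^R_{il}=\sum_{a\notin R}b_af_l(R\cup a)B_ae_i$, so that $J'=\sum_{R,i,l}(z^R_{il})^\top Kz^R_{li}$. By Cauchy--Schwarz in each coordinate,
\[
|J'|\le\|K\|\sum_{R,i,l}|z^R_{il}|^2\le\|K\|\sum_{R,i,j}V_{ij}\sum_{\substack{a\notin R\\a\sim ij}}|f(R\cup a)|^2\le\frac k2\|K\|\,\|f\|_2^2.\qedhere
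\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:one}]
Let $c_s=c_s(\tau)$ and write $Z_T(\tau)=M+\xi$ with $M=\E Z_T(\tau)$. The energy is $\|M\|/\sqrt T$. Fix an integer $k\ge1$. It suffices to test $M=0$ against $\|M\|\ge(1+3/k)\sqrt\omega$ with both errors tending to zero. All limits below are uniform over the parameters.

\emph{Step 1. The test.} We use a diagonal correction in the manner of the Bethe Hessian \citep{SKZ}:
\[
X_\pm=\pm\omega^{-1/2}Z_T(\tau)+I-D/\omega.
\]
To estimate $D$, let $Z'=\sum_s(-1)^sc_sY^s$ and let $\widehat D$ be diagonal with $\widehat D_{ii}=\sum_j(Z'_{ij})^2$. As $\tau$ and $T$ are even, $Z'$ is centered under both hypotheses. For fixed $i$, the variables $(Z'_{ij})^2$ are independent, lie in $[0,T]$, and have means $V_{ij}$. Bernstein's inequality gives
\[
\P\{\|\widehat D-D\|>y\omega\}\le2ne^{-y^2\omega/(3T)}\to0,\qquad0<y\le1.
\]
The test replaces $D$ by $\widehat D$ in $X_\pm$, and rejects if either matrix then has an eigenvalue above $2+k^{-2}$. The replacement moves the eigenvalues by $o_{\P}(1)$, so we study $X_\pm$. Changing $c$ to $-c$ exchanges the two matrices.

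Put $\bar U=U/\sqrt\omega$ and $X=\xi/\sqrt\omega+I-D/\omega$. For $f$ of degree $o(\omega)$, inequality \eqref{eq:N} and Lemma~\ref{lem:comm} with $K=I$ give
\begin{equation}\label{eq:square}
\langle f,Xf\rangle=(2+o(1))\|f\|_2^2-\|f-\bar Uf\|_2^2.
\end{equation}

\emph{Step 2. Type I error.} Here $X_+=X$. Choose integers $p$ with $\log n\ll p\ll\omega$. By \eqref{eq:square} and \eqref{eq:U}, the compression of $X$ to functions of degree at most $p$ has norm at most $2+o(1)$. The vectors $e_i,Xe_i,\dots,X^pe_i$ all lie in that space, so $\E\|X\|^{2p}\le n(2+o(1))^{2p}$. Markov's inequality gives $\|X_+\|\le2+o_{\P}(1)$, and likewise for $X_-$.

\emph{Step 3. Type II error.} After a change of sign, $v^\top Mv=\|M\|$ for some unit vector $v$. Set
\[
f=\sum_{l=0}^{k-1}\Bigl(1-\frac lk\Bigr)\bar U^lv,\qquad\text{so that}\qquad f-\bar Uf=v-\frac1k\sum_{l=1}^k\bar U^lv.
\]
The function $\bar U^lv$ involves only sets of size $l$, and has norm at most $1+o(1)$. Hence $\|f\|_2^2\le k+o(1)$ and $\|f-\bar Uf\|_2^2\le1+1/k+o(1)$. Lemma~\ref{lem:comm} and \eqref{eq:Phi} give $\langle\bar U^lv,M\bar U^lv\rangle=o(\|M\|)$ for $l\ge1$, so $\langle f,Mf\rangle=(1+o(1))\|M\|$. With $\Lambda=\lambda_{\max}(X_+)$, identity \eqref{eq:square} now yields
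\begin{equation}\label{eq:gap}
\E\bigl[(\Lambda-2)|f|^2\bigr]\ge\langle f,(X_+-2I)f\rangle\ge2/k-o(1).
\end{equation}

As a function of $(Y^s_{ij})_{s,\,i<j}$, $\Lambda$ is convex and $\sqrt{2/\omega}$-Lipschitz. Its median $m$ therefore satisfies $\P\{|\Lambda-m|\ge y\}\le4e^{-\omega y^2/8}$. Both $|\Lambda|$ and $|f|$ are bounded by a fixed power of $n$. For $f$ this follows from $U=\sum_ac_aW_aB_a\E_a$, where $\E_a$ integrates out the variable $W_a$. Thus, for each fixed $y>0$,
\[
\E\bigl[|\Lambda-m|\,|f|^2\bigr]\le y\|f\|_2^2+n^{O(1)}e^{-\omega y^2/8},
\]
so the left side tends to zero. By \eqref{eq:gap}, $m\ge2+2k^{-2}-o(1)$. Hence $\Lambda\ge2+2k^{-2}-o_{\P}(1)$, and the test rejects with probability tending to one.
\end{proof}

\end{document}
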